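\documentclass[a4paper, 10pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand\id{\mathrm 1}
\newcommand\To{\longrightarrow}
\newcommand\Hom{\operatorname{Hom}}
\newcommand{\aand}{\qquad\mbox{and}\qquad}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{conv}{Conventions}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\begin{document}

\title{Autoequivalences are twists around cone functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Segal's theorem that every autoequivalence of an enhanced triangulated category is a spherical twist. For an autoequivalence $\Phi$, our spherical functor just sends a morphism $\Phi x[-2]\to x$ to its cone.
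\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Spherical twists first appeared in the work of Seidel and Thomas \cite{ST}, as autoequivalences attached to certain objects of a derived category. In the general form of the theory, developed by Anno and Logvinenko \cite{AL}, the input is a functor
$$F:\cC\to\cD$$
with a left adjoint $L$ and a right adjoint $R$, and the output is the cone
$$T=[FR\to\id_\cD].$$
If $F$ is \emph{spherical} then $T$ is invertible. Segal \cite[Theorem 2.10]{Segal} proved that every autoequivalence $\Phi$ of $\cD$ can be obtained in this way.

The proofs that we know of make $\id_\cD\oplus\Phi^{-1}[1]$ into a square-zero monad, and then build a source category out of it. Segal uses the Kleisli category. He passes to a cofibrant dg-model on which $\Phi$ and $\Phi^{-1}$ are strict, and writes down a composition law and three functors. The result is not triangulated, so one must then adjoin cones and extend the functors and adjunctions to them. Christ \cite[Corollary 1]{Christ} treats stable $\infty$-categories using modules over the same monad, together with a criterion for sphericity that rests on the Barr--Beck--Lurie theorem.

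Our observation is that one can do without the monad. Let $\cC$ be the category of pairs
$$\big(x,\ a:\Phi x[-2]\to x\big)$$
and let $F$ send such a pair to the cone on $a$. This category already has cones, and $F$ is defined on all of it. Morphisms from $(x,a)$ to $(y,b)$ are solutions, up to homotopy, of the equation
$$f\circ a=b\circ\Phi(f)[-2].$$
Setting $b=0$ gives the right adjoint of $F$, setting $a=0$ gives the left adjoint, and the twist is read off from the cone on the zero map. That is the whole proof, and it is given in Section \ref{sect.generalcase}. There is no algebra structure to supply, no inverse to strictify and no completion to take, and one argument serves for both dg-categories and stable $\infty$-categories.

The last two sections are supplements. In Section \ref{sect.cotwist} we check the remaining axioms for a spherical functor by hand, so that even the `two out of four' theorem of \cite{AL} is not needed. In Section \ref{sect.matrices} we spell out the dg case at chain level, and find Segal's category inside ours.

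The ingredients are all familiar. The category $\cC$ is a \emph{lax equalizer} in the sense of Nikolaus and Scholze \cite{NS}. In algebraic $K$-theory it is called a category of \emph{twisted endomorphisms}; its relation to square-zero extensions, and a version of the adjunction \eqref{eq.left} below, are well known there (see \cite[\S 3]{Raskin} or \cite[\S 4]{LT}). Our functor $F$ is modelled on the line bundle example with which Segal motivates his construction, and it includes the associated graded functor studied in \cite{GHM, AG}. What is new, as far as we know, is the use of this category to prove the general theorem directly.

\begin{conv}
A `category' is either a pretriangulated dg-category over a field $k$, or a stable $\infty$-category. Correspondingly `functor' means quasi-functor or exact functor, and $\Hom$ denotes the complex or spectrum of morphisms. We write $[x\to y]$ for a cone, and call $[x\to y][-1]$ the fibre. Categories are small in some universe, and need not be idempotent complete.
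\end{conv}

\section{Arbitrary autoequivalences}\label{sect.general}

Suppose that $F:\cC\to\cD$ has a right adjoint $R$ and a left adjoint $L$, with units and counits
$$\eta:\id_\cC\to RF,\qquad \epsilon:FR\to\id_\cD,\qquad \eta':\id_\cD\to FL,\qquad \epsilon':LF\to\id_\cC.$$
The \emph{twist} $T$ and the \emph{cotwist} $C$ are defined by the exact triangles
$$T[-1]\stackrel{\tau}{\To}FR\stackrel{\epsilon}{\To}\id_\cD \aand \id_\cC\stackrel{\eta}{\To}RF\stackrel{\delta}{\To}C[1].$$

\begin{defn}\label{defn.spherical}
The functor $F$ is \emph{spherical} if it satisfies at least two of these conditions:
\begin{enumerate}
\item[(i)] $T$ is an equivalence.
\item[(ii)] $C$ is an equivalence.
\item[(iii)] The map $\epsilon'R\circ L\tau: LT[-1]\to R$ is an isomorphism.
\item[(iv)] The map $\delta L\circ R\eta': R\to CL[1]$ is an isomorphism.
\end{enumerate}
\end{defn}

This is the definition used in \cite{Segal}, with the maps in (iii) and (iv) specified as in \cite{AL}. Any two of the conditions imply all four \cite{AL, Christ}.

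\begin{rem}
Cones on natural transformations are not available in a bare triangulated category. So the theorem concerns an enhanced category and an autoequivalence that lifts to the enhancement, exactly as in \cite[Remarks 2.2 and 2.7]{Segal}. We make no other assumptions.
\end{rem}

\subsection{Two examples}

These are only for motivation; the proof does not use them.

\begin{eg}\label{eg.linebundle}
Let $\cL$ be a line bundle on a scheme $S$. A quasi-coherent sheaf on the total space of $\cL^{-1}$ amounts to a sheaf $\cE$ on $S$ together with a map $a:\cE\otimes\cL\to\cE$. In these terms, the derived functors associated to the zero section $\iota$ are
$$\iota_*\cE=(\cE,0) \aand \iota^*(\cE,a)=\big[\cE\otimes\cL\stackrel{a}{\To}\cE\big].$$
The functor $\iota^*$ is spherical with twist $\otimes\cL[2]$ \cite[Example 2.4]{Segal}. To generalize this example Segal first applies Koszul duality, which is how the square-zero extension arises.
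\end{eg}

\begin{eg}
A filtered spectrum is a graded spectrum $x=(x_n)_{n\in\mathbb Z}$ together with maps $x_{n-1}\to x_n$, or in other words a single map $a$ to $x$ from a regraded copy of $x$. The associated graded functor takes the cone on $a$, and its right adjoint equips a graded spectrum with the zero map. This adjunction is also spherical \cite{GHM, AG}.
\end{eg}

In both examples the map $a$ satisfies no relations. So the same descriptions make sense if we replace the line bundle, or the regrading, by any autoequivalence.

\subsection{The general case}\label{sect.generalcase}

Let $\Phi$ be an autoequivalence of $\cD$, and set $\Psi=\Phi[-1]$. Let $\cC$ be the category of pairs
$$X=\big(x,\ a:\Psi x[-1]\to x\big).$$
Precisely, $\cC$ is the homotopy pull-back of the category of arrows in $\cD$ along the functor $(\Psi[-1],\id_\cD):\cD\to\cD\times\cD$.

We use only the basic properties of this construction, which hold for any endofunctor \cite[Proposition II.1.5]{NS}.\footnote{This reference is for stable $\infty$-categories. For dg-categories one uses the arrow category of \cite[\S 2.9]{Drinfeld}, and everything that we need can also be read off from the explicit model in Section \ref{sect.matrices}.} Namely, $\cC$ is again stable (or pretriangulated), the forgetful functor $U:(x,a)\mapsto x$ is exact and detects isomorphisms, and morphisms in $\cC$ are homotopy-commutative squares. The last statement means that for $X=(x,a)$ and $Y=(y,b)$ we have a natural exact triangle
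\begin{equation}\label{eq.hom}
\Hom_\cC(X,Y)\stackrel{U}{\To}\Hom_\cD(x,y)\To\Hom_\cD(\Psi x[-1],y)
\end{equation}
whose second map is $f\mapsto f\circ a-b\circ\Psi(f)[-1]$.

Define $F:\cC\to\cD$ by taking the cone on $a$, so that there is a natural exact triangle
\begin{equation}\label{eq.cone}
\Psi x[-1]\stackrel{a}{\To}x\stackrel{i}{\To}FX\stackrel{p}{\To}\Psi x.
\end{equation}
In the other direction, the zero natural transformation $\Psi[-1]\to\id_\cD$ defines a functor
$$R:\cD\to\cC,\qquad x\mapsto(x,0).$$

Put $Y=Ry$ in \eqref{eq.hom}. The second map becomes precomposition with $a$, so by \eqref{eq.cone} its fibre is $\Hom_\cD(FX,y)$. This gives a natural isomorphism
\begin{equation}\label{eq.right}
\Hom_\cC(X,Ry)\cong\Hom_\cD(FX,y),
\end{equation}
under which applying $U$ corresponds to precomposing with $i$.

Now put $X=Rx$ instead, and use $\Psi$ to identify $\Hom_\cD(x,y)$ with $\Hom_\cD(\Psi x,\Psi y)$. The second map becomes postcomposition with $-b[1]:\Psi y\to y[1]$, so by \eqref{eq.cone} its fibre is $\Hom_\cD(\Psi x,FY)$. This gives a natural isomorphism
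\begin{equation}\label{eq.left}
\Hom_\cC(Rx,Y)\cong\Hom_\cD(\Psi x,FY),
\end{equation}
under which applying $\Psi U$ corresponds to postcomposing with $p$.

So $F$ has right adjoint $R$ and left adjoint $L=R\Psi^{-1}$. Note that $UR=\Psi UL=\id_\cD$. Feeding identity morphisms into either side of \eqref{eq.right} and \eqref{eq.left}, we get
\begin{equation}\label{eq.units}
\epsilon\circ iR=1,\qquad U\eta=i,\qquad pL\circ\eta'=1,\qquad \Psi U\epsilon'=p.
\end{equation}

The first of these equations splits the triangle defining $T$, so $FR$ is the direct sum of $\id_\cD$ and $T[-1]$, included by $iR$ and $\tau$. But $pR:FR\to\Psi$ is the cone on $iR$. Hence
$$pR\circ\tau:T[-1]\To\Psi$$
is an isomorphism. Thus $T\cong\Phi$, and in particular (i) holds. By the last equation in \eqref{eq.units}, this same isomorphism is the image under $\Psi U$ of the map $\epsilon'R\circ L\tau$. Since $\Psi U$ detects isomorphisms, (iii) holds too. This establishes:

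\begin{thm}[Segal; Christ for stable $\infty$-categories]\label{thm.main}
Any autoequivalence $\Phi$ of $\cD$ is isomorphic to the twist around a spherical functor.
\end{thm}

\section{The cotwist}\label{sect.cotwist}

Conditions (i) and (iii) are the pair that Segal verifies. The other two follow from them by the theorem of Anno and Logvinenko, but for our functor they can be deduced quickly from \eqref{eq.units}. The manipulation of adjunctions at the end is a standard one; compare \cite{AL, Kuznetsov, Meachan}.

Write $K=C[1]$, so that $\delta:RF\to K$ is the cone on $\eta$, and let $\kappa:K'\to LF$ be the fibre of $\epsilon'$. Consider the composites
$$\beta:\ R\xrightarrow{R\eta'}RFL\xrightarrow{\delta L}KL \aand \gamma:\ K'R\xrightarrow{\kappa R}LFR\xrightarrow{L\epsilon}L.$$
By \eqref{eq.units}, the map $U\delta$ is the cone on $i$, which is $p$. Similarly $\Psi U\kappa$ is the fibre of $p$, which is $i$. With these identifications we have
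$$U\beta=pL\circ\eta'=1 \aand \Psi U\gamma=\epsilon\circ iR=1.$$
So $\beta$ and $\gamma$ are isomorphisms, and for $\beta$ this is condition (iv).

Next, naturality and the triangle identities give
\begin{align*}
K\epsilon'\circ\beta F&=\delta\circ RF\epsilon'\circ R\eta'F=\delta,\\
\gamma F\circ K'\eta&=L\epsilon F\circ LF\eta\circ\kappa=\kappa.
\end{align*}
The functor $KK'$ is the fibre of $K\epsilon'$, so by the first line it is also the fibre of $\delta$, which is $\id_\cC$. The functor $K'K$ is the cone on $K'\eta$, so by the second line it is also the cone on $\kappa$, which is $\id_\cC$. Therefore $K$ is an equivalence, and this is condition (ii).

\section{Matrices}\label{sect.matrices}

When $\cD$ is a dg-category our two adjunctions can be seen at chain level, where they say that a certain matrix is determined either by its first row or by its last column.

Choose the enhancement $\cD$ to be closed under shifts and cones. Let $\cD'$ be the dg-category of h-projective $\cD$-modules that are homotopy equivalent to representable ones, so that the Yoneda embedding $\cD\subset\cD'$ is a quasi-equivalence. A quasi-functor $\Psi$ is given by a bimodule, which we may take to be semi-free, and this is a dg-functor $\Psi:\cD\to\cD'$. We do not need it to land in $\cD$.

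An object $X$ of $\cC$ is now an object $x\in\cD$ with a closed morphism $a:\Psi x\to x$ of degree one, and $FX\in\cD'$ is the module $x\oplus\Psi x$ with $a$ added to its differential. The complex $\Hom_\cC(X,Y)$ consists of all maps of the form
\begin{equation}\label{eq.matrix}
\begin{pmatrix} f&h\\ 0&\Psi f\end{pmatrix}:\ FX\To FY,
\end{equation}
where $f\in\Hom(x,y)$ and $h\in\Hom(\Psi x,y)$. These are closed under composition, and under the differential, which is
$$(f,h)\mapsto\big(df,\ dh+b\circ\Psi f-(-1)^{|f|}f\circ a\big).$$
The functor $U$ picks out $f$, the functor $R$ sends $f$ to the matrix with $h=0$, and the inclusion $i$ and projection $p$ are strictly natural.

This dg-category has cones. Indeed, the cone on a closed matrix \eqref{eq.matrix} of degree zero is the module $[x\to y]\oplus\Psi[x\to y]$, with a map from the second summand to the first added to its differential. So it comes from an object of $\cC$, and the inclusions and projections that exhibit it as a cone are diagonal matrices of the form \eqref{eq.matrix}. The same goes for shifts. If $x$ is contractible then $\Hom_\cC(X,X)$ is acyclic, so $U$ detects zero objects, and hence isomorphisms.

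If $b=0$ then taking the first row of \eqref{eq.matrix} is an isomorphism of complexes
$$\Hom_\cC(X,Ry)\To\Hom(FX,y).$$
If $a=0$ then taking the last column is a chain map
$$\Hom_\cC(Rx,Y)\To\Hom(\Psi x,FY).$$
This is the identity on the subcomplex $\Hom(\Psi x,y)$ and it is $\Psi$ on the quotient, so it is a quasi-isomorphism. Both maps are strictly natural in both variables. Composing the row with $i$ gives $f$, and composing the column with $p$ gives $\Psi f$. These are \eqref{eq.right} and \eqref{eq.left}, with their stated compatibilities.

\begin{rem}
Suppose for simplicity that $\Psi$ is a strict automorphism of $\cD$. Then
$$\Hom_\cC(Lx,Ly)=\Hom_\cD(x,y)\oplus\Hom_\cD\big(x,\Phi^{-1}y[1]\big),$$
and multiplying the matrices \eqref{eq.matrix} gives the composition law of \cite[\S 2.2]{Segal}. So Segal's Kleisli category is the full subcategory of $\cC$ on the pairs with $a=0$, and his spherical functor is the restriction of $F$.

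These pairs need not generate $\cC$. If $\cD=D^b(k)$ and $\Phi=[2]$ then $\cC$ consists of complexes of sheaves on the affine line with finite-dimensional cohomology, whereas Segal's category generates only those supported at the origin. Admitting the extra objects does not change the twist, and it is what lets us define $\cC$ in one step.
\end{rem}

\end{document}
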